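\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Am}{{\cal A}}
\newcommand{\Tr}{{\cal T}}
\title{Can the gravitational field change the energy of a particle
without creating new particles?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A spatially localized gravitational field creates no massless particles
if and only if it conserves their energy. More precisely, if it converts a
narrow wave packet of frequency $\omega_1$ into one of frequency $\omega_2$
with time delay $\tau$, then causality forces the mean number of particles
created from the vacuum to be at least
$\exp[-(2\pi+o(1))\tau/|\omega_1^{-1}-\omega_2^{-1}|]$. The constant $2\pi$
is optimal among causal Bogoliubov transformations, and a bound with the same
constant holds for interacting fields. As a consequence, a spherical star
without horizons creates no scalar particles only if it is static (conformally
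static, for conformal coupling).
\end{abstract}
\vspace*{0.9cm}

\noindent
A time-dependent gravitational field can change the energies of existing
particles, and it can create new ones \cite{bd}. Nikoli\'c \cite{nik} argued
that creation described by a Bogoliubov transformation contradicts local
energy conservation. He also observed that creation between two flat regions
changes the total energy. The local contradiction is only apparent. The expansion
$\phi(x)=\sum_l A_l(s)u_l(x;s)+{\rm h.c.}$ in modes adapted to a time $s$ is an
identity for every $s$. It therefore remains an identity, and still solves the field
equation, when one puts $s=t$. Moreover, a conserved renormalized
stress-energy operator exists \cite{wald}. What remains is the global
statement that particle creation implies $H_{\rm out}\neq H_{\rm in}$.

In this letter we prove the converse for localized gravitational fields of
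arbitrary strength and duration, and we find how much creation a given change of
energy requires. The Bogoliubov relations alone give no such restriction,
since they allow $\beta=0$ together with any unitary $\alpha$. The restriction
comes from causality.

The closest earlier work is that of Aoude {\em et al.} \cite{abc}, who relate
$\alpha$ to $\beta$ by crossing, using the analyticity of retarded products.
General upper bounds on $\beta$ are known for a single oscillator
\cite{visser}. Lower bounds on unwanted excitations are known for the switching of a
mirror \cite{hotta} and for the production of a photon on demand
\cite{gulla}. Vachaspati \cite{vach} has asked which physical backgrounds
create no particles. Our main inequality extends Wigner's causality bound on
the time delay \cite{wigner} to scattering that changes the energy.

We consider a smooth space-time which, outside a world tube $r\le r_0$, is
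the Schwarzschild space-time of mass $m\ge0$, with $r_0>2m$. We assume that
the Schwarzschild time $t$ extends into the tube as a time function whose level
sets are spacelike Cauchy surfaces. The metric in the tube is otherwise
arbitrary. It need not have any symmetry, nor become stationary at early or late
times. The hermitian field $\phi$ satisfies
\begin{equation}\label{kg}
(\Box+\xi R)\phi=0 \; .
\end{equation}
Let $r_*$ be the tortoise coordinate with $r_*(r_0)=0$. We put $u=t-r_*$,
$v=t+r_*$ outside the tube and, for the moment, $u=v=t$ inside. Neither $u$ nor
$v$ decreases along a future-directed causal curve.

For comparison we use the static problem in which the tube is replaced by a
Dirichlet mirror at $r=r_0$. Let $\phi_0$ be the solution of that problem with
incoming radiation field $F(v)=\lim_{u\to-\infty}r\phi_0$. We take $F$ to be a
finite sum of spherical harmonics with smooth coefficients compactly supported
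in $v>s$. Then $\phi_0=0$ for $v<s$. The corresponding solution $\phi$ of
(\ref{kg}) is the one that equals $\phi_0$, extended by zero into the tube, for
$t<s$. This extension of $\phi_0$ solves (\ref{kg}) in the whole region $u<s$,
and that region contains its own causal past. Hence $\phi=\phi_0$ for $u<s$. In
particular, the two outgoing radiation fields agree for $u<s$.

We write $t$ for the argument of either radiation field and use the convention
$F(t)=(2\pi)^{-1/2}\int\hat F(\omega)e^{-i\omega t}d\omega$. Let $D^z$ denote
multiplication by $(-i\omega)^z$, with the principal branch. The normalized
wave function $f=\sqrt2\,D^{1/2}F$ belongs to $L^2({\mathbb R}\times S^2)$, and
the Klein-Gordon product is $\langle f,\sigma f'\rangle$, where
$\sigma={\rm sgn}\,\omega$. As in \cite{nik}, we assume that the process is
described by a Bogoliubov transformation. This means that the outgoing radiation fields
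exist and that the map from incoming to outgoing wave functions extends to a
bounded, invertible, real operator $V$ with $V^\dagger\sigma V=\sigma$. With
respect to positive and negative frequencies,
\begin{equation}\label{bog}
V=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
a_{\rm out}=\alpha\,a_{\rm in}+\beta\,a^\dagger_{\rm in}\; ,\qquad
\alpha\alpha^\dagger-\beta\beta^\dagger=1 \; .
\end{equation}
In the incoming vacuum, a normalized outgoing mode $g$ contains
$\|\beta^\dagger g\|^2$ particles on average. The supremum of this occupation
number over all modes is
\begin{equation}
n=\|\beta\|^2 \; .
\end{equation}
Every lower bound on $n$ is also a lower bound on the total number
${\rm tr}\,\beta\beta^\dagger$. By (\ref{bog}), $\|\alpha\|^2=1+n$.

The mirror problem gives a unitary operator $V_0$ that commutes with
$\omega$. We call an operator {\em causal} if, for every $s$, it preserves the
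property of vanishing for $t<s$. By the Paley-Wiener theorem, multiplication by a bounded
analytic function in ${\rm Im}\,\omega>0$ is causal. The function
$(-i\omega)^{1/2}$ is outer in this half-plane \cite{garnett}. Thus
$D^{1/2}F$ vanishes for $t<s$ whenever $F$ does, and the incoming wave functions
considered above are dense among those that vanish for $t<s$. The agreement of the
two outgoing fields for $u<s$ therefore says that $W=V-V_0$ is causal:
\begin{equation}\label{causal}
\theta(s-t)\,W\,\theta(t-s)=0\qquad\mbox{for all } s \; .
\end{equation}
This is the only geometrical input needed for the bound.

For real $c$, the function $(-i\omega)^{ic}$ is bounded and analytic in the
upper half-plane. Hence $D^{ic}$, $D^{-ic}$ and the product $D^{ic}WD^{-ic}$ are
causal. On the real axis,
\begin{equation}\label{power}
D^{ic}=Z_c\,e^{\pi c\sigma/2}\; ,\qquad Z_c=|\omega|^{ic} \; ,
\end{equation}
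where $Z_c$ is unitary. The continuation (\ref{power}) is familiar from the
Hawking and Unruh effects \cite{hawking}, and its use together with half-line
localization is in the spirit of Borchers' theorem \cite{borchers}. Let $W_d$
be the block-diagonal part of $W$, so that $W=W_d+\beta+\bar\beta$ and
\begin{equation}
\|W_d\|\le M\equiv1+\sqrt{1+n} \; .
\end{equation}
From (\ref{power}) we obtain
\begin{equation}\label{conj}
D^{ic}WD^{-ic}=Z_c\left(W_d+e^{\pi c}\beta+e^{-\pi c}\bar\beta\right)
Z_c^\dagger \; .
\end{equation}
Since $t=-i\partial/\partial\omega$, conjugation with $Z_c$ turns $t$ into the
self-adjoint operator
\begin{equation}
T_c=Z_c^\dagger\,t\,Z_c=t+c\lambda\; ,\qquad \lambda=1/\omega \; ,
\end{equation}
where $\lambda$ is the reduced wavelength. The causality of (\ref{conj}) now reads
\[
\theta(s-T_c)\left(W_d+e^{\pi c}\beta+e^{-\pi c}\bar\beta\right)
\theta(T_c-s)=0 \; .
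\]
The off-diagonal part of the bracket has norm $e^{\pi|c|}\sqrt n$. It follows that,
{\em for all real $c$ and $s$,}
\begin{equation}\label{main}
\big\|\,\theta(s-T_c)\,W_d\,\theta(T_c-s)\,\big\|\le e^{\pi|c|}\sqrt n \; .
\end{equation}
Ordinary causality forbids the scattered wave to move backwards in $t$.
Inequality (\ref{main}) shows that, when few particles are created, it also
cannot move appreciably backwards in $t+c\lambda$, as long as
$e^{2\pi|c|}n\ll1$.

Let us apply this to wave packets. Let $f$ and $g$ be unit vectors whose Fourier
transforms are smooth and supported in disjoint compact intervals of positive
frequencies. The amplitude for the conversion of $f$ into $g$ is
\begin{equation}
\Am=\langle g,\alpha f\rangle=\langle g,W_df\rangle \; ,
\end{equation}
because $V_0$ does not contribute. With $P=\theta(T_c-s)$ we write
$W_d=W_d(1-P)+PW_dP+(1-P)W_dP$. Then (\ref{main}) gives
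\begin{equation}\label{split}
|\Am|\le M\big(\|(1-P)f\|+\|Pg\|\big)+e^{\pi|c|}\sqrt n \; .
\end{equation}
We define the time delay and the change of wavelength by
\begin{equation}
\tau=\max\{\langle t\rangle_g-\langle t\rangle_f,\,0\}\; ,\qquad
\delta=|\langle\lambda\rangle_f-\langle\lambda\rangle_g| \; .
\end{equation}
Let $\Delta t$ be the sum of the standard deviations of $t$ in $f$ and in $g$,
and define $\Delta\lambda$ in the same way. For any $K>0$ with
$K\Delta\lambda<\delta$, we choose $c$ with the sign of
$\langle\lambda\rangle_f-\langle\lambda\rangle_g$ and with
$|c|=(\tau+K\Delta t)/(\delta-K\Delta\lambda)$. Then
\[
\langle T_c\rangle_f-\langle T_c\rangle_g\ge|c|\delta-\tau
=K(\Delta t+|c|\Delta\lambda) \; .
\]
The right-hand side is at least $K$ times the sum of the two standard deviations
of $T_c$. We can therefore place $s$ at least $K$ standard deviations below
$\langle T_c\rangle_f$ and at least $K$ standard deviations above
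$\langle T_c\rangle_g$. By Chebyshev's inequality, each of the two norms in
(\ref{split}) is then at most $1/K$. Thus,
{\em whenever $0<K<\delta/\Delta\lambda$,}
\begin{equation}\label{bound}
|\Am|\le\frac{2(1+\sqrt{1+n})}{K}
+\sqrt n\,\exp\left(\pi\,\frac{\tau+K\Delta t}{\delta-K\Delta\lambda}\right) .
\end{equation}

No approximation has been made in (\ref{bound}). To solve it for $n$, take
$K=10/|\Am|$ and suppose that this value is admissible. If $n\le1$, the first term
is smaller than $|\Am|/2$. So either $n>1$ or
\begin{equation}\label{bound2}
n\ge\frac{|\Am|^2}{4}\,
\exp\left(-2\pi\,\frac{\tau+K\Delta t}{\delta-K\Delta\lambda}\right) .
\end{equation}
Consider now any family of backgrounds and packets in which $|\Am|$ stays away from
zero and the packets become narrow, meaning that $\Delta t/\tau\to0$ and
$\Delta\lambda/\delta\to0$. The relation $[t,\lambda]=i\lambda^2$ gives
$\Delta t\,\Delta\lambda\ge\delta^2/2$, so that $\tau/\delta\to\infty$. Then
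(\ref{bound2}) becomes
\begin{equation}\label{law}
n\ge\exp\left[-(2\pi+o(1))\,\frac{\tau}{\delta}\,\right] .
\end{equation}

Next we show that the constant $2\pi$ cannot be lowered under the hypotheses
(\ref{bog}) and (\ref{causal}). We construct causal Bogoliubov transformations, for which
(\ref{causal}) holds with $V_0=1$, by adapting the Chebyshev filter of circuit
theory. Let $f_1$ and $f_2$ be the components of $f$ along two orthogonal,
mutually conjugate spherical harmonics. On all other harmonics $V$ is the
identity. We choose units in which the energy transfer is $2$, and let $V$
multiply the column $(\hat f_1(x+1),\hat f_2(x-1))$ by
\begin{equation}\label{model}
S(x)=\frac1{Q(x)}\begin{pmatrix}1&\epsilon h(x)\\-\epsilon h(x)&1\end{pmatrix},
\qquad \epsilon=\frac1{\cosh\pi c} \; .
\end{equation}
Here $c>0$, and $h(x)=\sinh(k\,{\rm arccosh}\,x)$ with $k$ a positive odd
integer, continued from $x>1$ through the upper half-plane. Thus $h$ is
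$\sqrt{x^2-1}$ times an even polynomial of degree $k-1$ with real zeros. It is
real for $|x|>1$, while $h(\cos q)=i\sin kq$ for $0<q<\pi$. Hence
$1+\epsilon^2h^2$ is an even polynomial of degree $2k$ which is positive on the real axis.
We write it as $|Q|^2$, where the polynomial $Q$ has all its zeros in the lower
half-plane and $Q(0)>0$.

The matrix $S$ is bounded and analytic in the upper half-plane, so $V$ is
causal. The relations $Q(-x)=\overline{Q(x)}$ and $h(-x)=-\overline{h(x)}$ show
that $V$ is real. For $|x|>1$ the frequencies $x\pm1$ have equal signs, and
$S^\dagger S=1$. For $|x|<1$ they have opposite signs, and
$S^\dagger\sigma_3S=\sigma_3$ with $\sigma_3={\rm diag}(1,-1)$. Therefore $V$ is
a Bogoliubov transformation. The entry $b_k=\epsilon h/Q$ describes pair
creation for $|x|<1$ and the conversion $\omega\to\omega+2$ for
$x=\omega+1>1$. In particular, for every $k$,
\begin{equation}\label{nmodel}
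n=\max_{|x|\le1}|b_k|^2=\frac{\epsilon^2}{1-\epsilon^2}
=\frac1{\sinh^2\pi c} \; .
\end{equation}

The algebraic function $b_k$ has no zeros in the open upper half-plane and tends
to a phase at infinity. Up to this constant phase it is therefore given by
\begin{equation}\label{outer}
b_k(z)=\exp\left(\frac1{\pi i}\int\frac{\ln|b_k(x)|}{x-z}\,dx\right) .
\end{equation}
Let $k\to\infty$ at fixed $c$. For $|x|>1$, the integrable functions
$\ln|b_k|=-\frac12\ln(1+\epsilon^{-2}h^{-2})$ increase to zero. For $x=\cos q$,
$\ln|b_k|$ is a fixed integrable periodic function of $kq$, so it converges
weakly to its mean,
\[
\frac1\pi\int_0^\pi\ln\frac{\epsilon\sin q}{\sqrt{1-\epsilon^2\sin^2q}}\,dq
=\ln\frac{\epsilon}{1+\sqrt{1-\epsilon^2}}=-\pi c \; .
\]
Consequently (\ref{outer}) converges to $[(z-1)/(z+1)]^{ic}$. The $b_k$ are
uniformly bounded, so their boundary values converge weakly as well.

Now let $\hat f$ be a fixed real smooth bump in the second component, centred at
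any $\omega_1>0$, rescaled to width $c^{-1/2}$ and normalized. In the first
component put $\hat g(\omega+2)=[\omega/(\omega+2)]^{ic}\hat f(\omega)$. Then
$|\Am|\to1$ as $k\to\infty$. Differentiating the phase gives $\tau=c\delta$
exactly, while $\Delta t=O(c^{1/2})$ and $\Delta\lambda=O(c^{-1/2})$. For large
$c$ the packets are narrow, and (\ref{nmodel}) reads
\begin{equation}\label{sharp}
n=\frac1{\sinh^2(\pi\tau/\delta)}\simeq4e^{-2\pi\tau/\delta} \; .
\end{equation}
Hence {\em the exponent in (\ref{law}) is attained, with conversion arbitrarily
close to perfect, for any two distinct frequencies.}

We return to a general background and consider the case $n=0$. Suppose that the
spectrum of $f$ lies in $\lambda>\lambda_0$ and that of $g$ in
$\lambda<\lambda_0$. In (\ref{split}) we put $s=c\lambda_0$ and let
$c\to+\infty$. The phase $c\ln\omega-\omega t$ in the Fourier integral for
$Z_cf$ has derivative $c\lambda-t$. For $t<s$, one integration by parts gives
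$|Z_cf(t)|\le{\rm const}/(c+s-t)$, so $\|(1-P)f\|\to0$. In the same way
$\|Pg\|\to0$, and hence $\Am=0$. For the opposite order of the spectra we let
$c\to-\infty$. Thus $\alpha$, which is now unitary, commutes with $\omega$. The
operators $H=\int d\omega\,\omega\,a^\dagger a$ for the incoming and outgoing
particles therefore coincide. Conversely, if they coincide, then $H_{\rm out}$
annihilates the incoming vacuum, so $\beta=0$. The same holds for the number
operators, and we have proved that
\begin{equation}\label{equiv}
\beta=0\quad\Longleftrightarrow\quad N_{\rm out}=N_{\rm in}
\quad\Longleftrightarrow\quad H_{\rm out}=H_{\rm in} \; .
\end{equation}

The equivalence also holds separately for each amount of energy. Let $\chi$ be
smooth and compactly supported in $(0,\infty)$, and let $V_\chi$ have the kernel
$\chi(\omega-\omega')V(\omega,\omega')$. The operator $V_0$ does not contribute, so $V_\chi$
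is an integral of time translates of $W$ with an integrable weight. It is
therefore bounded and causal. Its block $\bar\beta_\chi$ vanishes because
$\omega>\omega'$. If also $\beta_\chi=0$, then (\ref{main}) holds for $V_\chi$
with zero on the right-hand side. As above, $\alpha_\chi$ commutes with
$\omega$. Its kernel is supported away from $\omega=\omega'$, so
$\alpha_\chi=0$. The same argument for negative frequencies gives
$\bar\alpha_\chi=0$. Conversely, if both diagonal blocks vanish, then
$V_\chi f=\beta_\chi f$ has bounded spectrum and is analytic in $t$. When $f$ vanishes at
early times, so does $V_\chi f$, which must then vanish identically. Such $f$ are dense,
so $\beta_\chi=0$. In terms of the supports of the kernels, {\em the nonzero
amounts by which the background can raise or lower the energy of a particle are
exactly the total energies of the pairs that it creates.}

So far the field has been linear. A bound with the same exponent can be derived
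without any Bogoliubov transformation. Let $H_{\rm in},H_{\rm out}\ge0$ act on
one Hilbert space, with normalized zero-energy states $\Omega_{\rm in}$ and
$\Omega_{\rm out}$. The probability of vacuum decay is
$w=1-|\langle\Omega_{\rm out},\Omega_{\rm in}\rangle|^2$, and we choose phases
so that this overlap is real. Let $A$ and $B$ be self-adjoint incoming and
outgoing observables of norm at most one, and put
$A(v)=e^{iH_{\rm in}v}Ae^{-iH_{\rm in}v}$,
$B(u)=e^{iH_{\rm out}u}Be^{-iH_{\rm out}u}$. We assume causality in the form
appropriate to a flat exterior,
\begin{equation}\label{micro}
[B(u),A(v)]=0\qquad\mbox{for } u<v \; .
\end{equation}
Let $f$ and $g$ now be Schwartz functions with $\int|f|=\int|g|=1$. One of them
has its spectrum in $(0,\omega_1]$ and the other in $[\omega_2,\infty)$, where
$\omega_1<\omega_2$. We define
\begin{equation}
\Am=\int\!\!\int du\,dv\,\bar g(u)\,\Gamma(u,v)f(v)\; ,\qquad
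\Gamma=\langle B(u)\Omega_{\rm out},A(v)\Omega_{\rm in}\rangle \; .
\end{equation}
Since $\int f(v)A(v)\Omega_{\rm in}dv=\sqrt{2\pi}\hat f(H_{\rm in})A\Omega_{\rm in}$,
and similarly for $g$, this is a transition amplitude between states of
different energies.

For $u<v$ the operator $B(u)A(v)$ is self-adjoint. Then $\Gamma-\bar\Gamma$ is
its trace with
$|\Omega_{\rm in}\rangle\langle\Omega_{\rm out}|-|\Omega_{\rm out}\rangle\langle\Omega_{\rm in}|$,
whose trace norm is $2\sqrt w$. Hence the retarded function
$G=\theta(u-v)(\Gamma-\bar\Gamma)$ differs from $\Gamma-\bar\Gamma$ by at most
$2\sqrt w$ everywhere. The function
\begin{equation}\label{Phi}
\Phi(z)=\int\!\!\int du\,dv\,\bar g(u)\,e^{iz(u-v)}G(u,v)f(v)
\end{equation}
is analytic for ${\rm Im}\,z>0$, continuous up to the real axis, and bounded by
$2$. A real $z$ shifts both spectra by $z$. If $G$ is replaced by $\Gamma$, the
integral vanishes when either shifted spectrum is negative. If $G$ is replaced
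by $\bar\Gamma$, it vanishes when either is positive. Therefore
$|\Phi(0)-\Am|\le2\sqrt w$, and $|\Phi(z)|\le2\sqrt w$ for
$-\omega_2<z<-\omega_1$. The two-constants theorem \cite{garnett} gives, for
$y>0$,
\[
|\Phi(iy)|\le2w^{\nu/2}\; ,\qquad
\nu=\frac1\pi\left(\arctan\frac y{\omega_1}-\arctan\frac y{\omega_2}\right) ,
\]
where $\nu$ is the harmonic measure of that interval at $iy$. For any
$\tau\ge0$, we have $|e^{-y(u-v)}-e^{-y\tau}|\le y|u-v-\tau|$ on the support of
$G$. Thus $|\Phi(iy)-e^{-y\tau}\Phi(0)|\le2y\Delta$, where
$\Delta=\int\!\!\int|g(u)f(v)|\,|u-v-\tau|\,du\,dv$. Combining these estimates and using
$\sqrt w\le w^{\nu/2}$, we find that, {\em for every $y>0$,}
\begin{equation}\label{inter}
|\Am|\le e^{y\tau}\left(4w^{\nu/2}+2y\Delta\right) .
\end{equation}

If $w=0$, the limit $y\to0$ gives $\Am=0$, so a stable vacuum again forbids a
change of energy. Next let $\tau\to\infty$ with $\omega_1,\omega_2$ fixed,
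$\Delta$ bounded and $|\Am|$ bounded away from zero. For $y=K/\tau$ and large
$\tau$, (\ref{inter}) gives $w^{\nu/2}\ge e^{-K}|\Am|/8$, where
$\nu\sim K(\omega_1^{-1}-\omega_2^{-1})/\pi\tau$. Since $K$ may be arbitrarily
large,
\begin{equation}\label{law2}
w\ge\exp\left[-(2\pi+o(1))\,\frac{\tau}{\omega_1^{-1}-\omega_2^{-1}}\right] .
\end{equation}

We now return to the field (\ref{kg}) and ask what (\ref{equiv}) implies for the
metric. For compactly supported perturbations of Minkowski space-time, Oksanen,
Rakesh and Salo \cite{ors} proved that trivial classical scattering implies
flatness. Here the scattering is not trivial, and we know only that it
conserves energy. Let the tube contain a spherically symmetric star with a
regular centre. We assume that there are no horizons, in the sense that every
radial light ray in the star has entered through the surface and leaves it
again. We shall show that {\em if no particles are created with angular momenta
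$\ell=0$ and $\ell=1$, then the star is static for $\xi\ne1/6$, and conformally
static for $\xi=1/6$.} The argument uses Volterra estimates of the kind familiar
from one-dimensional inverse scattering \cite{nizhnik}.

This time we continue $u$ and $v$ into the star as null coordinates, so that
\begin{equation}
ds^2=r^2\left(\gamma\,du\,dv-d\Omega^2\right) .
\end{equation}
The surface is $u=v$. The centre is a curve $u=p(v)$ with $p$ increasing, and
$r^2\gamma$ is finite and positive there. Let $\hat R$ be the scalar curvature of
$ds^2/r^2$. By the conformal covariance of $\Box+R/6$, a partial wave $\psi$
of $r\phi$ and the radius $r$ satisfy
\begin{align}
&\partial_u\partial_v\psi+U_\ell\,\psi=0\; ,\qquad
U_\ell=\frac\gamma4\left[\ell(\ell+1)+\frac{\hat R}6
+\Big(\xi-\frac16\Big)r^2R\right] ,\label{radial}\\
&\partial_u\partial_v r+\frac\gamma{24}\big(\hat R-r^2R\big)r=0 \; .
\label{radius}
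\end{align}
Outside the star $U_\ell$ is an integrable function of $r_*$ alone. A dot will
denote $\partial_u+\partial_v$. We fix $\ell\in\{0,1\}$, drop the index, and
prove that $\dot U=0$.

Let $\psi_F$ be the solution with incoming field $F$. For real $a$, the
difference $X=\psi_{F(\cdot+a)}(u,v)-\psi_F(u+a,v+a)$ solves (\ref{radial})
outside the star. It vanishes for early $u$, where both terms are solutions of
the mirror problem. By the proof of (\ref{equiv}), applied to this partial wave, $V$
commutes with time translations, so the outgoing radiation field of $X$ vanishes
too. Hence $X(u,v)=\int_{-\infty}^udu'\int_v^\infty dv'\,UX$ for $v\ge u$, and
Gronwall's inequality in $u$ gives $X=0$ there. Differentiating at $a=0$, we see
that $\zeta=\psi_{F'}-\dot\psi_F$ vanishes outside the star. Inside, it satisfies
$\partial_u\partial_v\zeta=\dot U\psi_F-U\zeta$. Integration from the surface
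gives
\begin{align}
\zeta(u,v)&=-\int\!\!\int_{\Tr(u,v)}\big(\dot U\psi_F-U\zeta\big)\,du'dv' \; ,
\label{tri}\\
\partial_u\zeta(u,v)&=-\int_v^u\big(\dot U\psi_F-U\zeta\big)(u,v')\,dv' \; ,
\label{ray}
\end{align}
where $\Tr(u,v)$ is the triangle $v\le v'\le u'\le u$.

Fix a point with $v_0<u_0<p(v_0)$. Its triangle $\Tr_0$ is compact and does not
meet the centre. Let $\mu(d)$ be the maximum of $|\dot U|$ over the part of
$\Tr_0$ with $u-v\le d$. Take any $(u_1,v_1)\in\Tr_0$ with $d=u_1-v_1>0$, and
choose $F\ge0$ with $\int F=1$, supported in $[v_1,v_1+\eta]$, where $\eta<d$.
Below, $C$ denotes constants independent of $u_1$, $v_1$ and $\eta$. The equation
\[
\psi_F(u,v)=F(v)-\int_{-\infty}^udu'\int_{v_1}^vdv'\,U\psi_F
\]
and Gronwall's inequality in $v$ give $|\psi_F-F(v)|\le C$ on $\Tr_0$. The
integral of $|\dot U\psi_F|$ over $\Tr(u_1,v_1)$ is therefore at most
$C\int_0^d\mu$. By (\ref{tri}) and Gronwall's inequality in $u-v$, we get
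$|\zeta|\le C\int_0^d\mu$ on this triangle.

On the other hand, $\zeta=0$ for $v\le v_1$, so the left-hand side of
(\ref{ray}) vanishes at $(u_1,v_1)$. Hence
\[
\left|\int_{v_1}^{u_1}\dot U(u_1,v)F(v)\,dv\right|\le C\int_0^d\mu \; .
\]
As $\eta\to0$ the left-hand side tends to $|\dot U(u_1,v_1)|$. It follows that
$\mu(d)\le C\int_0^d\mu$, and so $\mu=0$. Since $(u_0,v_0)$ was arbitrary,
$\dot U=0$ throughout the star.

From $U_1-U_0=\gamma/2$ we obtain $\dot\gamma=0$. As $\gamma$ diverges at the
centre, no line $u-v={\rm const}$ can reach the centre from $r>0$, so $p(v)-v$
is constant. Thus the star is conformally static. If $\xi\ne1/6$, then
(\ref{radial}) shows that $r^2R$ is independent of time as well. In that case
$\dot r$ solves the linear equation (\ref{radius}) and vanishes outside the
star. Integrating over triangles as in (\ref{tri}), we find $\dot r=0$, so the
star is static. Conversely, if $\partial_t$ extends into the star as a timelike
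Killing vector (a conformal one suffices for $\xi=1/6$), then $V$ commutes with
time translations and no particles are created.

To summarize, for a localized background the conservation of particle number
and the conservation of energy are the same property, (\ref{equiv}). A change of
energy within a finite time requires at least the amount of creation given by
(\ref{bound}), and by (\ref{sharp}) the exponent cannot be improved on the basis
of causality alone. Interactions do not remove the requirement, as (\ref{law2})
shows. For spherical stars without horizons, the question of \cite{vach} has a
complete answer: only the static ones, and the conformally static ones for
$\xi=1/6$, create no massless scalar particles.

The constant $2\pi$ in (\ref{law}) has the same mathematical origin,
(\ref{power}), as the one in the Hawking temperature. For an exponential redshift
$\lambda\propto e^{\kappa t}$, the local value of $\tau/\delta$ is
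$\omega/\kappa$, and the right-hand side of (\ref{law}) takes the form of the
Boltzmann factor $e^{-2\pi\omega/\kappa}$. This is only an analogy, since
black-hole formation lies outside our assumptions.

Some assumption of localization is necessary, because a conformally coupled
field in an expanding universe is redshifted without any creation \cite{bd}. We
have treated the metric as prescribed, so the loss of the exterior mass to the
emitted particles is not included. We have not shown that the
extremal transformations (\ref{model}) can be produced by a metric, and a stronger
bound may hold for that narrower class. Finally, our proof that energy
conservation implies a Killing vector uses spherical symmetry, whereas
(\ref{bound}) and (\ref{equiv}) do not.

\begin{thebibliography}{99}
\bibitem{bd} N.~D.~Birrell and P.~C.~W.~Davies, {\em Quantum Fields in Curved
Space} (Cambridge University Press, 1982).
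\bibitem{nik} H.~Nikoli\'c, Is particle creation by the gravitational field
consistent with energy conservation?, arXiv preprint (March 2001).
\bibitem{wald} R.~M.~Wald, Commun. Math. Phys. {\bf 54} (1977) 1;
V.~Moretti, Commun. Math. Phys. {\bf 232} (2003) 189.
\bibitem{abc} R.~Aoude, A.~Elkhidir, A.~Ilderton, D.~O'Connell and K.~Rajeev,
The ABCs of amplitudes, Bogoliubov and crossing, arXiv:2603.17903.
\bibitem{visser} M.~Visser, Some general bounds for 1-D scattering,
quant-ph/9901030; P.~Boonserm and M.~Visser, Bounding the Bogoliubov
coefficients, arXiv:0801.0610.
\bibitem{hotta} M.~Hotta, A fundamental lower bound of actuating energy for
broadband photon switching, arXiv:0711.1858.
\bibitem{gulla} J.~Gulla and J.~Skaar, Approaching single-photon pulses,
arXiv:2008.07483.
\bibitem{vach} T.~Vachaspati, Unexciting classical backgrounds,
arXiv:2201.02196.
\bibitem{wigner} E.~P.~Wigner, Phys. Rev. {\bf 98} (1955) 145.
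\bibitem{garnett} J.~B.~Garnett, {\em Bounded Analytic Functions} (Academic
Press, 1981), Chapters I and II.
\bibitem{hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43} (1975) 199;
W.~G.~Unruh, Phys. Rev. D {\bf 14} (1976) 870.
\bibitem{borchers} H.-J.~Borchers, Commun. Math. Phys. {\bf 143} (1992) 315.
\bibitem{ors} L.~Oksanen, Rakesh and M.~Salo, Rigidity in the Lorentzian
Calder\'on problem with formally determined data, arXiv:2409.18604.
\bibitem{nizhnik} L.~P.~Nizhnik, {\em The Inverse Nonstationary Scattering
Problem} (Naukova Dumka, Kiev, 1973), in Russian.
\end{thebibliography}
\end{document}
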